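\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\title[On the values of almost characters]{On the values of the almost characters attached to cuspidal character sheaves of simple adjoint groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lm}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\mf}{\mathbf}
\newcommand{\oo}{\mathfrak o}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Symp}{Sp}

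\begin{document}

\begin{abstract}
\noindent Let $\mf G$ be a simple adjoint group defined over $\mathbb F_q$. By a theorem of Shoji, the characteristic function of a character sheaf on $\mf G$ is a scalar multiple of an almost character. We determine this scalar for every cuspidal character sheaf, in all types and for all $q$, whether or not the $\mathbb F_q$-structure is split. This includes the thirteen cuspidal character sheaves of $E_8$. The scalar is read off at the finitely many points where the support of the sheaf meets a cross-section of He and Lusztig. For a unipotent sheaf there is exactly one such point.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mf G$ be a simple algebraic group of adjoint type over $k=\overline{\mathbb F}_p$, with a Frobenius map $F$ for an $\mathbb F_q$-rational structure. Lusztig's approach \cite{Luchars}, \cite{LuCS} to the character table of $\mf G^F$ compares two bases of the class functions. One consists of the almost characters, which are known combinations of irreducible characters. The other consists of the characteristic functions of the $F$-stable character sheaves. Shoji \cite{Sh1}, \cite{Sh2} proved that the two agree up to scalars. To obtain character values one needs these scalars, and the essential case is that of a cuspidal character sheaf, see \cite[3.5]{Lucharval}, \cite[1.8]{ShEven}. Such a sheaf lives on a single conjugacy class $\Sigma$ of $\mf G$. The task is therefore to single out an element of $\Sigma^F$ and to find the value of the almost character there.

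Hetz \cite{H6} did this for $E_6(q)$ and ${}^2E_6(q)$ with $p=3$, following Geck's work \cite{Gvaluni} for $p=2$, and then for $E_7(q)$ with $p=2$ in \cite{H7}. Geck \cite{Gexc} completed the cuspidal unipotent character sheaves in types $G_2$, $F_4$, $E_6$, $E_7$, and listed $E_8$ as open. Further cases were treated by Hetz \cite{HDiss}, \cite{H8}; the paper \cite{H8} covers the sheaves of $E_8$ for which $\Sigma$ is unipotent. For classical groups there are the results of Shoji on unipotent characters for odd $p$ \cite{ShClass} and on symplectic and, in part, orthogonal groups for $p=2$ \cite{ShEven}. Waldspurger \cite{Wa} treated symplectic and orthogonal groups for large $p$ and $q$.

In this paper we solve the problem for \emph{all} $F$-stable cuspidal character sheaves on $\mf G$, with no condition on the type, on $p$ or on $q$. To such a sheaf we attach an elliptic element $w$ of the Weyl group. If the sheaf is unipotent and $F$ is split, then its almost character $R_x$ satisfies
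\[R_x(g)=q^{l(w)/2}\qquad\text{for all }g\in\Sigma\cap\mf B^F\dot w\mf B^F,\]
and this set is not empty. Theorem~\ref{Uni} contains this formula and its twisted form. The non-unipotent sheaves are dealt with in Remark~\ref{Twist} and Theorem~\ref{NonUni}. To our knowledge the result is new for the six sheaves of $E_8$ in Remark~\ref{E8}, for ${}^2D_n(q)$ of arbitrary rank with $p=2$, and for the non-unipotent sheaves of classical groups with $q$ unrestricted. We do not treat cuspidal sheaves with non-trivial central character on non-adjoint groups, where Shoji's theorem does not apply.

The idea of finding the scalars from Hecke algebra characters is taken from \cite{H6}. Elliptic elements other than Coxeter elements are used for this purpose in \cite{Gexc}, \cite{H8}. The link between elliptic classes and supports of cuspidal character sheaves is due to Lusztig, who also proved homogeneity results for the intersections with Bruhat cells \cite{LuWeyl}, \cite{LuEllip}, \cite{LuclCS}; see also \cite[4.2]{HL}. What we add is to sum the almost character over the cross-section of \cite{HL}, for all powers of $F$ at once. The sum has boundedly many terms, and this forces it to be a monomial in $q^{1/2}$. Hence neither Green functions nor character tables of Hecke algebras are needed. In the exceptional types, the only case-by-case data are the dimensions of the supports and the multiplicities in \cite{LuRat}.

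\subsection{Notation}\label{Not}

An adjoint group of type $A$ has no cuspidal character sheaves, so we exclude this type. Fix an $F$-stable maximal torus $\mf T$ in an $F$-stable Borel subgroup $\mf B$. Let $\mf U$, $\mf U^-$ be the unipotent radicals of $\mf B$ and of its opposite. Let $\Phi\supseteq\Phi^+$ be the roots and the positive roots, $X=\mathbb Z\Phi$ the character group of $\mf T$, and $W$ the Weyl group, with length function $l$. An element of $W$ is \emph{elliptic} if it fixes no non-zero element of $X$. We call it \emph{minimal elliptic} if it also has minimal length in its conjugacy class.

Choose a pinning such that $F=\gamma\circ F_0$, where $F_0$ is the split Frobenius map for $\mathbb F_q$ and $\gamma$ is a graph automorphism. Let $\sigma$ denote the automorphism of $W$ and of $X$ induced by $\gamma$. For a simple root $\alpha$ put $\dot s_\alpha=u_\alpha(1)u_{-\alpha}(-1)u_\alpha(1)$. For $w\in W$ let $\dot w$ be the product of these elements along a reduced expression. If $w\in W^\sigma$, then $\dot w$ is a product of unipotent elements of $\mf G^F$.

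We identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$ and use the positive square root $q^{1/2}$ throughout. Put $\eta=(-1)^{(q-1)/2}$ for odd $q$, and $\eta=1$ for even $q$.

In types $B_n$, $C_n$, $D_n$ we use the usual coordinates $e_1,\ldots,e_n$, with $e_i\pm e_j$ positive for $i<j$. Let $\pi=(\pi_1\geqslant\pi_2\geqslant\ldots)$ be a partition of $n$, with an even number of parts in type $D$, and let $\pi^t$ be its transpose. Cut $\{1,\ldots,n\}$ into consecutive \emph{blocks} of sizes $\pi_1,\pi_2,\ldots$. Let $w_\pi$ act on each block $\{i,\ldots,j\}$ by $e_i\mapsto e_{i+1}\mapsto\cdots\mapsto e_j\mapsto-e_i$.

The $r$th block contributes $\pi_r$ inversions, or $\pi_r-1$ in type $D$. A pair of blocks contributes twice the smaller size. Hence
\begin{equation}\label{length}
l(w_\pi)=\sum_r(2r-1)\pi_r-\delta\pi^t_1=\sum_s(\pi^t_s)^2-\delta\pi^t_1,
\end{equation}
where $\delta=1$ in type $D$ and $\delta=0$ otherwise. This is the minimal length in the class, and the $w_\pi$ represent all elliptic classes \cite[\S3.4]{GePf}.

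\section{Lusztig's classification of irreducible characters}\label{Class}

We only need Lusztig series of order at most $2$. Let $\lambda\in X/2X$, with $\lambda=0$ if $p=2$, and put
\[\Phi_\lambda=\{\alpha\in\Phi\mid\langle\lambda,\alpha^\vee\rangle\text{ is even}\},\qquad l_\lambda(y)=|\{\alpha\in\Phi_\lambda\cap\Phi^+\mid y\alpha\notin\Phi^+\}|\quad(y\in W).\]
As $\mf G$ is adjoint, the stabiliser $W_\lambda$ of $\lambda$ is the Weyl group of $\Phi_\lambda$. Its length function is the restriction of $l_\lambda$. If $\sigma\lambda=\lambda$, we obtain a character $\theta_\lambda$ of $\mf T^F$ by setting $\theta_\lambda(t)=\lambda(z^{-1}F(z))$, where $z\in\mf T$ and $z^2=t$.

Let $\oo$ be the $W$-orbit of such a $\sigma$-fixed element. The constituents of $\Ind_{\mf B^F}^{\mf G^F}(\theta)$ lie in the Lusztig series of $\oo$ exactly when $\theta=\theta_\lambda$ for some $\lambda\in\oo^\sigma$. By means of the Hecke algebra they are then labelled as $\rho_{\lambda,\phi}$, with $\phi\in\Irr(W_\lambda^\sigma)$. Given $\lambda,\lambda'\in\oo^\sigma$, there is a unique $y\in W$ with $y\lambda=\lambda'$ and $l_\lambda(y)=0$. By uniqueness $y\in W^\sigma$.

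By \cite[4.23, 4.24, 8.7]{Luchars}, the series of $\oo$ is in bijection with the unipotent characters of a group with root system $\Phi_\lambda$ and graph automorphism $\sigma$. This bijection preserves the labels $\phi$ and takes almost characters to almost characters. Let $\overline X(W_\lambda)$ be the parameter set for the unipotent characters $\rho_x$ of the \emph{split} group with root system $\Phi_\lambda$. The almost characters $R_x$ of our series are indexed by the $\sigma$-fixed $x\in\overline X(W_\lambda)$. If $\sigma=\id$, then
\[R_x=\sum_\rho\{x_\rho,x\}\Delta(x_\rho)\rho,\]
where $\rho$ runs over the series, $x_\rho$ is its label, $\{\;,\;\}$ is the Fourier pairing and $\Delta(x_\rho)=\pm1$. If $\sigma\neq\id$, the definition of $R_x$ involves the choice of a root of unity, which we make independently of $q$.

We shall work with the class function
\begin{equation}\label{mu}
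\mu_{x,\lambda}(w)=\sum_{\phi\in\Irr(W_\lambda^\sigma)}\langle R_x,\rho_{\lambda,\phi}\rangle\,\phi(w)\qquad(w\in W^\sigma_\lambda),
\end{equation}
and write $\mu_x=\mu_{x,0}$. Its coefficients are entries of the Fourier matrix, so they do not depend on $q$. If $\Phi_\lambda$ is a product of two $\sigma$-stable factors, then $\mu_{x,\lambda}$ is the product of the functions $\mu$ of these factors, up to the above choice. If $\sigma=\id$, then \cite[4.23]{Luchars} gives $\mu_x(w)=\Delta(x)\langle\rho_x,R_w\rangle$, where $R_w$ is the Deligne--Lusztig character.

Call $x$ \emph{cuspidal} if $\rho_x$ is cuspidal. Table~\ref{T1} attaches to each cuspidal $x\in\overline X(W)$ an elliptic class $C_x$ of $W$. In the exceptional types, the class is given by its characteristic polynomial, written as a product of cyclotomic polynomials. The minimal lengths are taken from \cite[Appendix~B]{GePf}.

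\begin{table}[ht]
\caption{Cuspidal labels and elliptic classes}\label{T1}
\begin{tabular}{|l|l|l|l|}
\hline
type & classes $C_x$ & minimal lengths & numbers of $x$\\
\hline
$B_n$, $C_n$, $n=a^2+a$ & $w_\pi$, $\pi=(2a,\ldots,4,2)$ & \eqref{length} & $1$\\
$D_n$, $n=a^2$, $a$ even & $w_\pi$, $\pi=(2a-1,\ldots,3,1)$ & \eqref{length} & $1$\\
$G_2$ & $\Phi_6$, $\Phi_3$ & $2,4$ & $3,1$\\
$F_4$ & $\Phi_{12}$, $\Phi_8$, $\Phi_6^2$, $\Phi_4^2$ & $4,6,8,12$ & $4,1,1,1$\\
$E_6$ & $\Phi_3\Phi_{12}$ & $6$ & $2$\\
$E_7$ & $\Phi_2\Phi_{18}$ & $7$ & $2$\\
$E_8$ & $\Phi_{30}$, $\Phi_{24}$, $\Phi_6\Phi_{18}$, & $8,10,14,$ & $6,2,2,$\\
 & $\Phi_{12}^2$, $\Phi_6^2\Phi_{12}$, $\Phi_6^4$ & $20,22,40$ & $1,1,1$\\
\hline
\end{tabular}
\end{table}

Lusztig showed that $\langle\rho_x,R_w\rangle=(-1)^{l(w)}$ for $w\in C_x$; see \cite[\S2]{LuRat}, in particular the proof of Theorem~2.13 there, and \cite{LuCox} for Coxeter elements. For cuspidal $x$, both $\Delta(x)$ and $(-1)^{l(w)}$ are $-1$ in type $E_7$ and $+1$ otherwise. Therefore
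\begin{equation}\label{muone}
\mu_x(w)=1\qquad\text{if }\sigma=\id,\ x\text{ is cuspidal and }w\in C_x.
\end{equation}

\begin{Lm}\label{Dom}
Let $\mf G$ be split of classical type, let $x$ be cuspidal and let $\pi$ be its partition in Table~\ref{T1}. If $\mu_x(w_\nu)\neq0$, then $\nu\leqslant\pi$ in the dominance order.
\end{Lm}

\begin{proof}
By Asai's formula \cite[\S4.6]{GM}, Lusztig restriction along a negative cycle of length $h$ removes an $h$-cohook from the symbol of a unipotent character. So it must be possible to remove cohooks of lengths $\nu_1,\nu_2,\ldots$ in succession from the symbol of $\rho_x$. This symbol has defect $2a+1$ in types $B$, $C$ and defect $2a$ in type $D$. Each removal lowers the defect by at most $2$. After $r<a$ steps the rank is thus at least $(a-r)^2+(a-r)$, respectively $(a-r)^2$. This says that $\nu_1+\cdots+\nu_r\leqslant\pi_1+\cdots+\pi_r$.
\end{proof}

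\section{Character sheaves}\label{CS}

The results of \cite{LuCS}, \cite{Sh1}, \cite{Sh2} recalled here hold for all $p$, by \cite{LuclCS}.

A cuspidal character sheaf on $\mf G$ has the form $A=\IC(\overline\Sigma,\mathscr E)[\dim\Sigma]$, where $\Sigma$ is a conjugacy class and $\mathscr E$ is an irreducible equivariant local system on it. It is clean, that is, zero outside $\Sigma$. Put $d_A=\dim C_{\mf G}(g)$ for $g\in\Sigma$.

If $A$ is $F$-stable, choose $\varphi\colon F^*\mathscr E\xrightarrow{\sim}\mathscr E$ which acts on the stalks at points of $\Sigma^F$ as $q^{d_A/2}$ times a map of finite order. Its $m$th iterate has the same property for $F^m$ and $q^m$. Define
\[\chi_A(g)=\Tr(\varphi,\mathscr E_g)\quad\text{for }g\in\Sigma^F,\qquad\chi_A(g)=0\quad\text{for }g\in\mf G^F\setminus\Sigma^F.\]
This class function has norm $1$, and its proper Harish-Chandra restrictions vanish.

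The character sheaves in the series of $\oo$ are parametrised as $A_x$, with $x\in\overline X(W_\lambda)$, see \cite[23.1]{LuCS}. Those with $\oo=\{0\}$ are the unipotent ones.

\begin{Thm}[Shoji {\cite[5.7]{Sh1}, \cite[3.2, 4.1]{Sh2}}]\label{Shoji}
The parametrisation can be chosen so that, for each $F$-stable cuspidal $A=A_x$, we have $R_x=\xi_x\chi_A$ with $|\xi_x|=1$.
\end{Thm}

We need the classification of cuspidal character sheaves. It is found in \cite[\S\S19--23]{LuCS}, \cite[\S\S6, 7]{Sh1}, \cite[\S\S4, 5]{Sh2}, and is summarised in \cite[Appendix]{DLM} and \cite[\S1]{LuStrata}. A central element of the dual group defines a local system of rank one on $\mf G$. We call the tensor product of $A$ with such a local system a \emph{central twist} of $A$. It is again cuspidal, with the same support.

\begin{itemize}
\item[(C1)] A unipotent character sheaf $A_x$ is cuspidal if and only if $x$ is cuspidal.
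\item[(C2)] Let $\mf G$ be exceptional or $p=2$. Then every cuspidal character sheaf is a central twist of a unipotent one. The numbers $d_A$ for the unipotent ones, counted with multiplicities, are the minimal lengths in Table~\ref{T1}. (In the classical types, $\Sigma$ corresponds to the unipotent class of $\Symp_{2n}$ or $\SO_{2n}$ with Jordan blocks $2\pi_1,2\pi_2,\ldots$.)
\item[(C3)] Let $\mf G$ be classical and $p$ odd. Let $\lambda=\sum_{h\in I}e_h$ be such that $\Phi_\lambda$ is as in Table~\ref{T2}, with the first factor on the coordinates in $I$. The series of $\lambda$ contains exactly one cuspidal sheaf $A(a,b)$, whose label is the product of the cuspidal labels of the two factors. It is unipotent if $a=0$. Every cuspidal character sheaf is some $A(a,b)$ or a central twist of some $A(0,b)$. In types $B$ and $D$, if $a>0$, then $A(b,a)$ is a central twist of $A(a,b)$.
\item[(C4)] In the situation of (C3), let $\Sigma(a,b)$ be the class in $\mf G$ of an element of $\SO_{2n+1}$, $\Symp_{2n}$ or $\SO_{2n}$ with eigenvalues in $\{\pm1\}$ and the following Jordan blocks on the two generalised eigenspaces. In types $B$ and $D$ they are $(1,3,\ldots,2i-1)$ and $(1,3,\ldots,2j-1)$. In type $C$ they are $(2,4,\ldots,2i)$ and $(2,4,\ldots,2j)$. Here $i,j$ are as in Table~\ref{T2}. The $\Sigma(a,b)$ are precisely the classes which support a cuspidal character sheaf.
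\end{itemize}

\begin{table}[ht]
\caption{Classical types, $p$ odd; $\Phi_\lambda$ has rank $n$}\label{T2}
\begin{tabular}{|l|l|l|l|l|}
\hline
type & $\Phi_\lambda$ & conditions on $a,b\geqslant0$ & $i$ & $j$\\
\hline
$B_n$ & $B_{a^2+a}\times B_{b^2+b}$ & $b>0$ & $a+b+1$ & $|a-b|$\\
$C_n$ & $D_{a^2}\times C_{b^2+b}$ & $a$ even & $a+b$ & $\max(b-a,a-b-1)$\\
$D_n$ & $D_{a^2}\times D_{b^2}$ & $a,b$ even, $b>0$ & $a+b$ & $|a-b|$\\
\hline
\end{tabular}
\end{table}

We do not need to know in advance which support belongs to which label.

\begin{Rem}\label{Powers}
Let $m\equiv1$ modulo the order of $\sigma$. The almost character of $\mf G^{F^m}$ attached to $A$ has the same coefficients $\langle R_x,\rho_{\lambda,\phi}\rangle$ as that of $\mf G^F$, up to a common root of unity. For $\sigma=\id$, this holds because $A$ determines these coefficients up to a common sign \cite[23.1]{LuCS}. For $\sigma\neq\id$, the series has only one cuspidal label, except in type $E_6$, where the two labels give the same coefficients.
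\end{Rem}

\section{Cross-sections and Hecke algebras}

Let $w\in W$ be minimal elliptic, and put
\[\mf S_w=(\mf U\cap\dot w\mf U^-\dot w^{-1})\,\dot w.\]
The endomorphism $t\mapsto t\,w(t)^{-1}$ of $\mf T$ is surjective with finite kernel. Hence each $t\mf S_w$, with $t\in\mf T$, is $\mf T$-conjugate to $\mf S_w$. He and Lusztig \cite[0.1, 3.6]{HL} proved that
\begin{equation}\label{cross}
\mf U\times t\mf S_w\longrightarrow\mf Ut\dot w\mf U,\qquad(u,z)\longmapsto uzu^{-1},\qquad\text{is bijective.}
\end{equation}
The next lemma is in substance contained in \cite[\S5]{LuWeyl}. We give a proof for arbitrary classes and all $p$.

\begin{Lm}\label{Dim}
Let $\Sigma$ be a conjugacy class of codimension $d$ in $\mf G$ which meets $\mf S_w$. Then $\dim(\Sigma\cap\mf S_w)=l(w)-d$. In particular, $d\leqslant l(w)$.
\end{Lm}

\begin{proof}
Write $\hat y$ for the lift of $y\in W$ to the braid monoid, and $w_0$ for the longest element. Some power of $\hat w$ is divisible by the central element $\hat w_0^2$. Indeed, this holds for one element of minimal length in the class \cite{GeMi}. It passes from $\hat y\hat z$ to $\hat z\hat y$, and such cyclic shifts connect all elements of minimal length \cite[3.2.7]{GePf}.

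We claim that the conjugation map $\mf G\times\mf B\dot w\mf B\to\mf G$ is smooth. After right translation, the image of its differential at $(1,g)$ is
\[(1-\Ad g)\Lie\mf G+\Lie\mf B+(\Ad g)\Lie\mf B.\]
Let $f$ be a linear form on $\Lie\mf G$ which vanishes on this space. Call a Borel subgroup \emph{null} if $f$ vanishes on its Lie algebra. As $f$ is invariant under $g$, all $g^r\mf Bg^{-r}$ are null.

If $\mf B_2$ lies on a minimal gallery from $\mf B_1$ to $\mf B_3$, then $\Lie\mf B_2\subseteq\Lie\mf B_1+\Lie\mf B_3$, since the gallery crosses no wall twice. So there are galleries of null Borel subgroups of type $\hat w^r$ for every $r$, and braid moves turn null galleries into null galleries. We thus find a null gallery which begins with a reduced word for $w_0$. Then two opposite Borel subgroups are null, so $f=0$. This proves the claim.

It follows that $\Sigma\cap\mf B\dot w\mf B$ has dimension $\dim\mf B+l(w)-d$. By \eqref{cross}, the conjugation map $\mf B\times(\Sigma\cap\mf S_w)\to\Sigma\cap\mf B\dot w\mf B$ is surjective with finite fibres. The lemma follows.
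\end{proof}

We extend class functions linearly to $\mathbb C\mf G^F$. Let $e=|\mf U^F|^{-1}\sum_{u\in\mf U^F}u$. For $y\in W^\sigma$ and $\lambda\in\oo^\sigma$, put
\[T_y=q^{l(y)}e\dot ye,\qquad 1_\lambda=|\mf T^F|^{-1}\sum_{t\in\mf T^F}\theta_\lambda(t)\,te.\]
Then $T_y1_\lambda=1_{y\lambda}T_y$. Consider also the generic Iwahori--Hecke algebra of $W_\lambda^\sigma$, with parameter $v^{2l_\lambda(r)}$ for each Coxeter generator $r$. For $\phi\in\Irr(W_\lambda^\sigma)$, let $\phi_v(w)\in\mathbb C[v]$ be the value of the corresponding character on the standard basis element indexed by $w$. At $v=1$ it equals $\phi(w)$.

The structure of $1_\lambda\mathbb C\mf G^F1_\lambda$ is well known \cite{HK}, \cite[Chap.~8]{Luchars}. We need the exact normalisation of its basis.

\begin{Lm}\label{Hecke}
For $w\in W_\lambda^\sigma$ we have
\[\rho_{\lambda,\phi}(T_w1_\lambda)=(\eta q)^{(l(w)-l_\lambda(w))/2}\,\phi_v(w)|_{v=q^{1/2}}.\]
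Moreover, $\mu_{x,y\lambda}(ywy^{-1})=\mu_{x,\lambda}(w)$ for all $y\in W^\sigma$.
\end{Lm}

\begin{proof}
Note that $l(w)-l_\lambda(w)$ is even for $w\in W_\lambda$. We use Yokonuma's relations \cite{Yo}. First, $T_yT_z=T_{yz}$ if the lengths add. Next, let $s$ be a Coxeter generator of $W^\sigma$. It belongs to a $\sigma$-orbit of $l(s)$ mutually orthogonal simple roots. Put $Q=q^{l(s)}$. On the corresponding coroot subgroup, parametrised by $\mathbb F_Q^\times$, the character $\theta_\lambda$ is trivial if the orbit lies in $\Phi_\lambda$ and has order $2$ otherwise. Accordingly,
\[T_s^21_\lambda=\begin{cases}Q1_\lambda+(Q-1)T_s1_\lambda&\text{if }l_\lambda(s)=l(s),\\(\eta q)^{l(s)}1_\lambda&\text{if }l_\lambda(s)=0.\end{cases}\]
Choose $\kappa$ with $\kappa^2=\eta q$, and put $\tau_y=\sum_{\lambda\in\oo^\sigma}\kappa^{l_\lambda(y)-l(y)}T_y1_\lambda$. We always have $l_\lambda(yz)\leqslant l_{z\lambda}(y)+l_\lambda(z)$, with equality if $l(yz)=l(y)+l(z)$. We claim that
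\begin{equation}\label{tau}
\tau_y\tau_z1_\lambda=\tau_{yz}1_\lambda\qquad\text{whenever }l_\lambda(yz)=l_{z\lambda}(y)+l_\lambda(z).
\end{equation}
By induction on $l(y)$ we may assume that $y=s$ is a generator. The case $l(sz)>l(z)$ is clear. Otherwise $l_\lambda(z)=l_{sz\lambda}(s)+l_\lambda(sz)$, so the hypothesis forces $l_{sz\lambda}(s)=0$. Then $\tau_s\tau_z1_\lambda=\tau_s^2\tau_{sz}1_\lambda=\tau_{sz}1_\lambda$, as claimed.

Let $r$ be a Coxeter generator of $W_\lambda^\sigma$. Its inversions in $\Phi_\lambda$ form one $\sigma$-orbit. In a reduced expression for $r$ in $W^\sigma$, they therefore come from a single factor $s$. Write this expression as $r=y'sy$. Then $l_\lambda(y)=0$ and $y^{-1}sy=r$, so $y'=y^{-1}$. By \eqref{tau}, we have $\tau_r1_\lambda=\tau_{y^{-1}}\tau_s\tau_y1_\lambda$, as well as $\tau_{y^{-1}}\tau_y1_\lambda=1_\lambda$ and $\tau_y\tau_{y^{-1}}1_{y\lambda}=1_{y\lambda}$. Thus $\tau_r1_\lambda$ satisfies the quadratic relation with parameter $q^{l(s)}=q^{l_\lambda(r)}$.

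No other non-zero multiple of $\tau_r1_\lambda$ satisfies this relation. Hence the $\tau_w1_\lambda$, for $w\in W_\lambda^\sigma$, form the standard basis of $1_\lambda\mathbb C\mf G^F1_\lambda$. This gives the first assertion.

For the second, we may assume that $l_\lambda(y)=0$, because $\mu_{x,\lambda}$ is a class function on $W_\lambda^\sigma$. By \eqref{tau}, conjugation by $\tau_y$ then takes $\tau_w1_\lambda$ to $\tau_{ywy^{-1}}1_{y\lambda}$. So it matches the two labellings of the principal series.
\end{proof}

\begin{Prop}\label{Sum}
Let $A=A_x$ be an $F$-stable cuspidal character sheaf in the series of $\oo$, with supporting class $\Sigma$. Let $w\in W^\sigma$ be minimal elliptic in $W$.
\begin{itemize}
\item[(a)] If $\mu_{x,\lambda}(w)\neq0$ for some $\lambda\in\oo^\sigma$ fixed by $w$, then $\Sigma$ meets $\mf S_w$, and $d_A\leqslant l(w)$.
\item[(b)] If $d_A=l(w)$, then $\Sigma\cap\mf S_w$ is finite, and for $t\in\mf T^F$ we have
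\[\sum_{g\in(\Sigma\cap t\mf S_w)^F}R_x(g)=q^{l(w)/2}\sum_{\lambda\in\oo^\sigma,\ w\lambda=\lambda}\theta_\lambda(t)\,\eta^{(l(w)-l_\lambda(w))/2}\mu_{x,\lambda}(w).\]
\end{itemize}
\end{Prop}

\begin{proof}
For $\lambda\in\oo^\sigma$ with $w\lambda=\lambda$, consider the polynomial
\[c_\lambda(v)=v^{l(w)-l_\lambda(w)}\sum_\phi\langle R_x,\rho_{\lambda,\phi}\rangle\,\phi_v(w).\]
It satisfies $c_\lambda(1)=\mu_{x,\lambda}(w)$.

The element $tT_w$ is $|\mf U^F|^{-1}$ times the sum of the elements of $(\mf Ut\dot w\mf U)^F$. The bijection \eqref{cross} commutes with $F$. So $R_x(tT_w)$ is the sum of the values of $R_x$ on $(t\mf S_w)^F$. By Theorem~\ref{Shoji}, only points of $\Sigma$ contribute. On the other hand, $e$ acts as $\sum_{\lambda\in\oo^\sigma}1_\lambda$ on the modules in our series, and $T_w1_\lambda$ has trace zero unless $w\lambda=\lambda$. Lemma~\ref{Hecke} now gives
\begin{equation}\label{key}
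\sum_{g\in(\Sigma\cap t\mf S_w)^F}R_x(g)=\sum_{\lambda\in\oo^\sigma,\ w\lambda=\lambda}\theta_\lambda(t)\,\eta^{(l(w)-l_\lambda(w))/2}c_\lambda(q^{1/2}).
\end{equation}
By Remark~\ref{Powers}, the same identity holds for infinitely many powers $F^m$, up to a root of unity, with the same polynomials $c_\lambda$.

(a) If $\Sigma$ misses $\mf S_w$, it misses every $t\mf S_w$, and the left side of \eqref{key} is always zero. The $\theta_\lambda$ are distinct characters, so each $c_\lambda$ has infinitely many zeros. This contradicts $c_\lambda(1)\neq0$. The inequality follows from Lemma~\ref{Dim}.

(b) By Lemma~\ref{Dim}, the set $\Sigma\cap\mf S_w$ is finite. For $F^m$, the left side of \eqref{key} has absolute value at most $|\Sigma\cap\mf S_w|\cdot\rank\mathscr E\cdot q^{ml(w)/2}$. By orthogonality of the $\theta_\lambda$, the same bound holds for $|c_\lambda(q^{m/2})|$. Hence $\deg c_\lambda\leqslant l(w)$.

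The proper Harish-Chandra restrictions of $R_x$ vanish, so Alvis--Curtis duality sends $R_x$ to $\pm R_x$. It sends $\rho_{\lambda,\phi}$ to $\rho_{\lambda,\phi\otimes\sgn}$, where $\sgn$ is the sign character of $W_\lambda^\sigma$, see \cite{McG}. Further,
\[(\phi\otimes\sgn)_v(w)=\sgn(w)\,v^{2l_\lambda(w)}\phi_{v^{-1}}(w),\]
as one sees by rescaling the generators of the Hecke algebra. Together these give $c_\lambda(v)=\pm v^{2l(w)}c_\lambda(v^{-1})$. So $c_\lambda$ has no terms of degree less than $l(w)$ either. Thus $c_\lambda(v)=\mu_{x,\lambda}(w)v^{l(w)}$, and \eqref{key} is the required formula.
\end{proof}

\section{Character values}

We first attach a minimal elliptic element $w\in W^\sigma$ to an $F$-stable cuspidal sheaf $A$.

If $A=A_x$ is unipotent, let $w$ be any $\sigma$-fixed element of minimal length in $C_x$. Such elements exist in the twisted cases. For ${}^2E_6$ and ${}^3D_4$, take a product of the Coxeter generators of $W^\sigma$. For ${}^2D_n$, the map $\sigma$ changes the sign of $e_n$, and it fixes $w_\pi$ because the last part of $\pi$ is $1$.

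If $A=A(a,b)$, let $\pi^1$, $\pi^2$ be the partitions which Table~\ref{T1} attaches to the two factors of $\Phi_\lambda$. Let $\pi=\pi^1\cup\pi^2$ consist of the parts of both. For $a>0$ we put $w=w_\pi$. Again this is $\sigma$-fixed.

\begin{Lm}\label{Match}
In both cases $d_A=l(w)$. The supporting class of $A(a,b)$ is $\Sigma(a,b)$.
\end{Lm}

\begin{proof}
We may assume that $F$ is split. By \eqref{muone}, we have $\mu_{x,\lambda}(w)=1$ for a suitable $\lambda\in\oo$. For $A(a,b)$, take for $I$ a union of blocks whose sizes form $\pi^1$. Proposition~\ref{Sum}(a) gives $d_A\leqslant l(w)$.

Suppose that $\mf G$ is exceptional or $p=2$. By (C2), both sides of this inequality have the same sum over all cuspidal $x$. So equality holds for each $x$.

Now let $\mf G$ be classical and $p$ odd. Put $f(h)=h^3-h$. The usual formulae for centraliser dimensions show that $\Sigma(a,b)$ has codimension
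\begin{equation}\label{codim}
\tfrac13\bigl(f(i)+f(j)\bigr)\ \text{ in types }B,D,\qquad\tfrac1{24}\bigl(f(2i+1)+f(2j+1)\bigr)\ \text{ in type }C.
\end{equation}
We check that this equals $l(w_\pi)$, using \eqref{length}. In type $B$, the parts of $\pi^t$ are the positive numbers $i-1,i-3,\ldots$ and $j-1,j-3,\ldots$, each taken twice. In type $D$, they are $i$, taken once, and the positive numbers $i-2,i-4,\ldots$ and $j-1,j-3,\ldots$, each taken twice. In both cases the identity $(h-1)^2+(h-3)^2+\cdots=f(h)/6$ gives \eqref{codim}. In type $C$, the partition $\pi$ is the termwise sum of $(i,\ldots,2,1)$ and $(j,\ldots,2,1)$. So $l(w_\pi)=\sum_{h\leqslant i}h^2+\sum_{h\leqslant j}h^2$, which is again \eqref{codim}.

Identify $(a,b)$ with $(b,a)$ in types $B$ and $D$. By (C3) and (C4), the supporting classes of the $A(a,b)$ are then a permutation of the $\Sigma(a,b)$. Summing the inequalities as before gives $d_A=l(w)$.

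Finally, for fixed $n$ the codimension determines $\{i,j\}$. Indeed, $i^2+j^2$ is fixed in types $B$ and $D$, and $(2i+1)^2+(2j+1)^2$ is fixed in type $C$, while $h\mapsto f(\sqrt h)$ is strictly convex. So the permutation is trivial.
\end{proof}

We come to the main result for unipotent sheaves.

\begin{Thm}\label{Uni}
Let $A=A_x$ be a cuspidal unipotent character sheaf on $\mf G$, with supporting class $\Sigma$. Let $w\in C_x$ be $\sigma$-fixed and of minimal length. Then $\mathscr E$ has rank one, and $\Sigma\cap\mf S_w$ consists of a single element $g_A$, which lies in $\mf G^F$. We have
\[R_x(g)=\mu_x(w)\,q^{l(w)/2}\qquad\text{for all }g\in\Sigma\cap\mf B^F\dot w\mf B^F.\]
In other words, if $\chi_A$ is normalised by $\chi_A(g_A)=q^{d_A/2}$, then $\xi_x=\mu_x(w)$. If $F$ is split, then $\xi_x=1$.
\end{Thm}

\begin{proof}
By Lemma~\ref{Match}, we can apply Proposition~\ref{Sum}(b) with $\oo=\{0\}$. Put $P=\Sigma\cap\mf S_w$. Choose $m$ such that $F^m$ is split, fixes each point of $P$, and acts on each stalk $\mathscr E_g$, $g\in P$, as the scalar $q^{md_A/2}$. Take absolute values in Proposition~\ref{Sum}(b) for $F^m$. By Theorem~\ref{Shoji} and \eqref{muone}, we obtain
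\[|P|\cdot\rank\mathscr E\cdot q^{md_A/2}=q^{ml(w)/2}.\]
So $|P|=\rank\mathscr E=1$.

Now return to $F$. For $t\in\mf T^F$, the set $\Sigma\cap t\mf S_w$ is $F$-stable and conjugate to $P$, so it is one rational point. By Proposition~\ref{Sum}(b), the value of $R_x$ at this point is $\mu_x(w)q^{l(w)/2}$. By \eqref{cross}, every element of $\Sigma\cap\mf B^F\dot w\mf B^F$ is $\mf U^F$-conjugate to one of these points. The last assertion is \eqref{muone}.
\end{proof}

In particular, $|\mu_x(w)|=1$ in the twisted cases as well. There the explicit number \eqref{mu} just records the choice made in the definition of $R_x$. Unipotent characters do not depend on the isogeny type, so the formula for $R_x$ pulls back to every simple group with adjoint quotient $\mf G$.

\begin{Rem}
Let $\mf G$ be of type $E_6$ and $p=3$. The regular unipotent element $u_0$ of \cite{H6} is a product of one non-trivial element from each simple root subgroup. Its conjugate under $\dot w_0$ lies in $\mf B^F\dot w\mf B^F$ for a $\sigma$-fixed Coxeter element $w$. Theorem~\ref{Uni} gives $R_x(u_0)=\mu_x(w)q^3$. For the almost characters used in \cite{H6} we have $\mu_x(w)=1$, in the twisted case by putting $q=1$ in the last trace computation of that paper. We recover its main result.
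\end{Rem}

\begin{Rem}\label{E8}
Let $\mf G$ be of type $E_8$. Each polynomial for $E_8$ in Table~\ref{T1} takes the value $1$ at $1$. Hence $t\mapsto t\,w(t)^{-1}$ is bijective on $\mf T^F$, and $\Sigma\cap\mf B^F\dot w\mf B^F$ is a single $\mf B^F$-orbit. So, for each of the thirteen cuspidal sheaves and every $q$, exactly one $\mf G^F$-class in $\Sigma^F$ meets $\mf B^F\dot w\mf B^F$. With respect to this class the scalar is $1$.

For $p\geqslant7$, six of the sheaves have a support which is neither unipotent nor regular. They are as follows, where $g_A=su$ is the Jordan decomposition, cf.\ \cite[\S21]{LuCS}.
\begin{center}
\begin{tabular}{|l|c|l|l|c|}
\hline
$C_x$ & sheaves & $C_{\mf G}(s)$ & class of $u$ & $R_x(g_A)$\\
\hline
$\Phi_{24}$ & $2$ & $D_5\times A_3$ & $(7,3)\times{}$regular & $q^5$\\
$\Phi_6\Phi_{18}$ & $2$ & $E_6\times A_2$ & $E_6(a_3)\times{}$regular & $q^7$\\
$\Phi_{12}^2$ & $1$ & $D_8$ & $(7,5,3,1)$ & $q^{10}$\\
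$\Phi_6^2\Phi_{12}$ & $1$ & $E_7\times A_1$ & $E_7(a_5)\times{}$regular & $q^{11}$\\
\hline
\end{tabular}
\end{center}
\end{Rem}

\begin{Rem}\label{Twist}
Let $A'$ be an $F$-stable central twist of a cuspidal unipotent sheaf $A=A_x$. Its series is $F$-stable, so the central element is rational and defines a linear character $\zeta$ of $\mf G^F$. The almost character of $A'$ is $\zeta R_x$, and $\zeta\chi_A$ is a characteristic function of $A'$. The element $g_A$ is a product of unipotent elements of $\mf G^F$, so $\zeta(g_A)=1$. With the normalisation at $g_A$, the scalar for $A'$ is therefore the same as for $A$.
\end{Rem}

By (C2) and (C3), only the sheaves $A_x=A(a,b)$ with $a>0$ remain. From now on, $\mf G$ is classical, $p$ is odd, $a>0$ and $w=w_\pi$. If $\sigma\neq\id$, then $\mf G^F$ has type ${}^2D_n$ with $n\geqslant8$.

For $\lambda\in\oo$, let $I(\lambda)$ be the set of positions of its odd coordinates. In type $B$, this set determines $\lambda$. In types $C$ and $D$, the lattice $X$ consists of the integer vectors with even coordinate sum, and each set of the right size comes from two elements of $\oo$. In type ${}^2D_n$, we have $\sigma\lambda=\lambda$ if and only if $n\notin I(\lambda)$.

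Let $\Lambda$ be the set of $\lambda\in\oo$ for which $I(\lambda)$ is a union of blocks whose sizes form $\pi^1$. For these $\lambda$ we have $w\in W_\lambda$. The number $N=|\Lambda|$ is $2^{\min(a,b)}$, $2$ or $2^{\min(a,b)+1}$ in type $B$, $C$ or $D$, respectively. Define
\[\varepsilon=1\ \text{ in types }B,D,\qquad\varepsilon=\eta^{\,a/2+\sum_{s=1}^b\min(s,a)}\ \text{ in type }C.\]

\begin{Lm}\label{Terms}
Let $\lambda\in\oo^\sigma$ be fixed by $w$. If $\lambda\notin\Lambda$, then $\mu_{x,\lambda}(w)=0$. If $\lambda\in\Lambda$, then $\eta^{(l(w)-l_\lambda(w))/2}=\varepsilon$, and $\mu:=\mu_{x,\lambda}(w)$ does not depend on $\lambda$. We have $|\mu|=1$, and $\mu=1$ if $F$ is split.
\end{Lm}

\begin{proof}
Since $w\in W_\lambda$, the set $I(\lambda)$ is a union of blocks. So $w=w_{\nu^1}\times w_{\nu^2}$ in the two factors of $W_\lambda$, where $\nu^1\cup\nu^2=\pi^1\cup\pi^2$. The map $\sigma$ acts trivially on the first factor.

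Suppose that $\mu_{x,\lambda}(w)\neq0$. Then $\nu^1\leqslant\pi^1$ by Lemma~\ref{Dom}. Transposition reverses dominance, and $(\nu^1)^t+(\nu^2)^t=(\pi^1)^t+(\pi^2)^t$. Hence $\nu^2\geqslant\pi^2$. Moving a box to a higher row strictly decreases the expression \eqref{length}. So $\nu^2\neq\pi^2$ would give $l(w_{\nu^2})<l(w_{\pi^2})$. This contradicts Proposition~\ref{Sum}(a) and Lemma~\ref{Match}, applied to the cuspidal unipotent sheaf for the second factor. Therefore $\nu^2=\pi^2$ and $\lambda\in\Lambda$.

The elements of $\Lambda^\sigma$ are conjugate under $W^\sigma$. In $W_\lambda^\sigma$, a class of elements with only negative cycles is determined by its cycle types in the two factors. So the pairs $(\lambda,w)$ with $\lambda\in\Lambda^\sigma$ are $W^\sigma$-conjugate, and $\mu$ is well defined by Lemma~\ref{Hecke}. The assertions on its value follow from Theorem~\ref{Uni} for the two factors.

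For $\lambda\in\Lambda$, the count of inversions in \ref{Not} gives
\[\tfrac12\bigl(l(w)-l_\lambda(w)\bigr)=\sum_{r,s}\min(\pi^1_r,\pi^2_s)+\begin{cases}a/2&\text{in type }C,\\0&\text{otherwise.}\end{cases}\]
In type $B$ all terms are even. In type $D$ there are $ab$ terms, all odd, and $ab$ is even. In type $C$, the part $2s$ of $\pi^2$ yields exactly $\min(s,a)$ odd terms.
\end{proof}

\begin{Thm}\label{NonUni}
Let $A_x=A(a,b)$ with $a>0$, and put $P=\Sigma\cap\mf S_w$. Then $\mathscr E$ has rank one and $|P|=N$. If $F$ is split, all points of $P$ are rational. In type ${}^2D_n$, exactly half of them are. In both cases
\[R_x(g)=\varepsilon\mu\,q^{l(w)/2}\qquad\text{for all }g\in P^F.\]
Thus, if $\chi_A$ is normalised to have the value $q^{d_A/2}$ at a point of $P^F$, then $\xi_x=\varepsilon\mu$. If $F$ is split, then $\xi_x=\varepsilon$.
\end{Thm}

\begin{proof}
By Lemma~\ref{Match}, we have $\Sigma=\Sigma(a,b)$, and $i\neq j$ in Table~\ref{T2}. So in types $C$ and $D$, a lift of $g\in\Sigma$ to $\Symp_{2n}$ or $\SO_{2n}$ is not conjugate to its negative. In all three types, $C_{\mf G}(g)$ is therefore the image of a centraliser in the symplectic or special orthogonal group. Its component group is abelian, so $\mathscr E$ has rank one. Hence $|R_x(g)|=q^{l(w)/2}$ for $g\in\Sigma^F$.

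Proposition~\ref{Sum}(b) and Lemma~\ref{Terms} give
\begin{equation}\label{final}
\sum_{g\in P^F}R_x(g)=|\Lambda^\sigma|\,\varepsilon\mu\,q^{l(w)/2}.
\end{equation}
Passing to a power of $F$ as in the proof of Theorem~\ref{Uni}, we find that $|P|=N$. It now suffices to prove that $|P^F|\leqslant|\Lambda^\sigma|$. Indeed, the triangle inequality in \eqref{final} then forces $|P^F|=|\Lambda^\sigma|$ and forces all summands to be equal. For split $F$ there is nothing more to prove.

Consider type ${}^2D_n$. The partition $\pi$ has exactly two parts equal to $1$, and for $\lambda\in\Lambda$ exactly one of $n-1$, $n$ lies in $I(\lambda)$. Exchanging these two coordinates shows that $|\Lambda^\sigma|=N/2$.

Define $\tilde{\mf S}_w\subseteq\SO_{2n}$ in the same way as $\mf S_w$. It maps bijectively and $\gamma$-equivariantly onto $\mf S_w$. The preimage of $\Sigma$ is $\tilde\Sigma\sqcup(-\tilde\Sigma)$, where the elements of $\tilde\Sigma$ have $i$ Jordan blocks with eigenvalue $1$, and those of $-\tilde\Sigma$ have $j$ such blocks. As $w$ is elliptic, the maximal torus of $\SO_{2n}$ contains an element $t$ with $t\dot wt^{-1}=-\dot w$. The map $g\mapsto-tgt^{-1}$ preserves $\tilde{\mf S}_w$ and exchanges the two classes. So each class meets $\tilde{\mf S}_w$ in $N/2$ points.

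By the split case, $F_0$ fixes every point of $P$. Hence $P^F=P^\gamma$. It remains to show that $\gamma$ fixes no element $g$ of $(-\tilde\Sigma)\cap\tilde{\mf S}_w$.

The set $\tilde{\mf S}_w^\gamma$ lies in $(\SO_{2n}^\gamma)^\circ=\SO_{2n-1}$. It is a cross-section of this group for the element $w$ of $W^\sigma=W(B_{n-1})$. There $w$ is the minimal elliptic element whose partition is $\pi$ with the last part removed. Since $\pi$ has $i=a+b$ parts, \eqref{length} shows that its length is $l(w)-(i-1)$.

Suppose that $g$ exists. Its Jordan blocks in $\SO_{2n-1}$ arise by deleting a block of size $1$ with eigenvalue $1$. In particular $j\geqslant1$, and the deletion lowers the centraliser dimension by $j-1$. So the centraliser of $g$ in $\SO_{2n-1}$ has dimension $l(w)-(j-1)$. Since $j<i$, this contradicts Lemma~\ref{Dim} for $\SO_{2n-1}$.
\end{proof}

\end{document}
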